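\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tRe}{Re}

\title[Pressure of a dilute spin-polarized Fermi gas]
{Pressure of a dilute spin-polarized Fermi gas:\\ A short proof of the upper bound}
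\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the upper bound of Lauritsen and Seiringer on the
pressure of a dilute spin-polarized Fermi gas. It consists of completing two
squares and applying an elementary approximate Wick rule. The relative error in
the interaction term improves from $(a^3\rho)^{1/16-\eps}$ to
$(a^3\rho)^{1/3-\eps}$ and is uniform down to zero temperature. The same
argument covers dimensions one and two.
\end{abstract}

\maketitle

\section{Introduction}

At low density, the leading effect of a repulsive interaction on a quantum gas
depends on the potential only through a scattering length. For the ground state
energy this was proved for bosons by Dyson \cite{Dys57} and Lieb and Yngvason
\cite{LY98}, and for fermions with spin by Lieb, Seiringer and Solovej
\cite{LSS05}; see also \cite{FGHP21}. Seiringer \cite{Sei06a} extended the
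fermionic result to the pressure at positive temperature. The next order has
since been treated in \cite{GHNS24,GHNS25,CWZ25}.

For spin-polarized fermions there is no $s$-wave scattering. In three dimensions
the leading correction is then of order $a^3\rho^{8/3}$, where $a$ is the
$p$-wave scattering length and $\rho$ the density. Lauritsen and Seiringer
established this for the ground state energy in \cite{LS24a,LS24b} and for the
pressure $\psi$ in \cite{LS24c,LS24d}. The subject of this paper is the upper
bound of \cite{LS24d},
\begin{equation}\label{eq.intro}
\psi(\beta,\mu)\le\psi_0(\beta,\mu)-c(\beta\mu)\,a^3\rho^{8/3}\,[1+o(1)]
\qquad\text{as } a^3\rho\to0,
\end{equation}
in which $\psi_0$ is the free pressure and $c(\beta\mu)$ is explicit.

The proof in \cite{LS24d}, the only one we know of, has two parts. First, the
Hamiltonian is conjugated by a unitary operator that implements pair
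correlations. This calls for a series of commutator estimates, a priori bounds
on the Gibbs state (which use the lower bound of \cite{LS24c}), and Gr\"onwall
arguments to propagate these bounds. Second, first order perturbation theory is
justified by softening the interaction and localizing both it and the relative
entropy, following \cite{Sei06b}.

We keep the division into two parts but use none of these tools. The first part
becomes an operator inequality, valid in all states. The second follows from a
Lipschitz bound on the Fermi function. The argument also answers two questions
left open in \cite{LS24d}: the bound \eqref{eq.intro} is uniform at low
temperature, and its analogue holds in one dimension.

\subsection{Precise statement of results}

Let $D\in\{1,2,3\}$ and let $\Lambda$ be the $D$-dimensional torus of side
length $L$. Momenta always range over $\frac{2\pi}{L}\Z^D$. On the fermionic
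Fock space $\mcF$ over $L^2(\Lambda)$, let $a_k$ annihilate the plane wave
$L^{-D/2}e^{ikx}$, and put $a_x=L^{-D/2}\sum_ke^{ikx}a_k$. For a (periodized)
potential $V\ge0$, the Hamiltonian is defined by the quadratic form
\[
\mcH=\sum_k(|k|^2-\mu)a_k^*a_k+\mcV,\qquad
\mcV=\frac12\iint V(x-y)\,a_x^*a_y^*a_ya_x\ud x\ud y .
\]
The pressure at temperature $T=1/\beta$ is
\[
\psi(\beta,\mu)=\lim_{L\to\infty}\frac1{\beta L^D}\log\Tr e^{-\beta\mcH}.
\]
(The limit exists \cite{Rob71}; our proof bounds the limit superior.) We write
$\psi_0$ for the pressure when $V=0$, and
\[
z=e^{\beta\mu},\qquad \xi_k=|k|^2-\mu,\qquad
F(s)=\frac1{1+e^{\beta s}},\qquad \gamma_k=F(\xi_k).
\]
In terms of the polylogarithm
$-\Li_s(-z)=\Gamma(s)^{-1}\int_0^\infty t^{s-1}(z^{-1}e^t+1)^{-1}\ud t$, the
particle density and the kinetic energy density of the free gas are
\begin{equation}\label{eq.free}
\begin{aligned}
\rho_0&=\int_{\R^D}\gamma_k\frac{\mathrm dk}{(2\pi)^D}
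=\frac{-\Li_{D/2}(-z)}{(4\pi\beta)^{D/2}},\\
\tau_0&=\int_{\R^D}|k|^2\gamma_k\frac{\mathrm dk}{(2\pi)^D}
=2\pi D\,\frac{-\Li_{D/2+1}(-z)}{(-\Li_{D/2}(-z))^{1+2/D}}\,\rho_0^{1+2/D}.
\end{aligned}
\end{equation}

\begin{defn}[{\cite[Definition 1.2]{LS24d}}]\label{def.scat}
Let $0\ne V\in L^1(\R^D)$ be non-negative, radial and supported in
$\{|x|\le R\}$. The scattering function $\varphi$ is the bounded radial solution
of
\begin{equation}\label{eq.scat}
x\Delta\varphi+2\nabla\varphi+\tfrac12xV(1-\varphi)=0
\end{equation}
that vanishes at infinity. For $|x|>R$ it equals $a^D/|x|^D$, and this defines
the \emph{$p$-wave scattering length} $a>0$.
\end{defn}

Equation \eqref{eq.scat} is the usual radial zero-energy scattering equation in
dimension $D+2$. We use the standard fact that $0\le\varphi\le1$, see
\cite[Appendix A]{LY01}. Let $\sigma_D$ be the area of the unit sphere, so that
$\sigma_1=2$, $\sigma_2=2\pi$ and $\sigma_3=4\pi$.

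\begin{thm}\label{thm.main}
Let $D\in\{1,2,3\}$, let $V$ be as in Definition~\ref{def.scat}, and let
$z_0,\eps>0$. There are $c,C>0$, depending only on $z_0$, $\eps$ and an upper
bound on $R/a$, such that
\begin{equation}\label{eq.main}
\psi(\beta,\mu)\le\psi_0(\beta,\mu)
-\sigma_Da^D\rho_0\tau_0\Bigl[1-C(a^D\rho_0)^{1/3-\eps}\Bigr]
\end{equation}
whenever $z\ge z_0$ and $a^D\rho_0\le c$. For $D=3$ this reads, by
\eqref{eq.free},
\[
\psi(\beta,\mu)\le\psi_0(\beta,\mu)
-24\pi^2\frac{-\Li_{5/2}(-z)}{(-\Li_{3/2}(-z))^{5/3}}\,a^3\rho_0^{8/3}
\Bigl[1-C(a^3\rho_0)^{1/3-\eps}\Bigr].
\]
\end{thm}

\begin{remark}
Theorem~\ref{thm.main} contains \cite[Theorems 1.3 and 1.7]{LS24d}. These treat
$D=3$ and $D=2$, with $z$ in compact subsets of $(0,\infty)$ and with exponents
$1/16$ and $1/8$ in place of $1/3$.\footnote{The bracket is printed in
\cite{LS24d} as $1+C(z)(\cdots)$. The estimates there give a minus sign, and we
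read the statement accordingly. A plus sign with $C(z)>0$ would contradict the
lower bound of \cite{LS24c}, whose relative error at fixed $z$ is
$O((a^3\rho_0)^{2/5})$ for $D=3$.} In each dimension the coefficient agrees with
that of the lower bound in \cite{LS24c}.
\end{remark}

\begin{remark}[Hard cores]
The constants do not depend on $\|V\|_{L^1}$. If $V$ is radial and compactly
supported with values in $[0,\infty]$, then replacing it by $V_n=\min\{V,n\}$
can only increase the pressure. Hence \eqref{eq.main} holds for $V$ too, with
its scattering length $a=\lim_na(V_n)$.
\end{remark}

\section{Overview of the proof}

\subsection{Units and momentum cut-off}

The theorem is invariant under a change of length scale, so we may assume that
\begin{equation}\label{eq.units}
\max\{T,\mu\}=1 .
\end{equation}
Then $\gamma_k\le e^{-|k|}$ for $|k|\ge4$, and
$\gamma_k\ge\min\{\frac12,(1+e/z_0)^{-1}\}$ for $|k|\le1$. Thus $\rho_0$ and
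$\tau_0$ lie between positive constants depending only on $z_0$, and diluteness
means that $a$ is small. We assume this from now on and set
\[
g=\sigma_Da^D,\qquad K=4|\log a| .
\]
In particular $K\ge4$ and $a\le g^{1/3}\le\frac12$. Powers of $K$ will be
absorbed by the $\eps$ in \eqref{eq.main}, so we do not track them.

\begin{notation}
Both $x\lesssim y$ and $x=\tO(y)$ mean that $|x|\le CK^my$ for all sufficiently
large $L$. Here $m$ is a universal constant and $C$ depends only on $z_0$ and
the upper bound on $R/a$. For operators we write $|X|^2=X^*X$,
$\tRe X=\frac12(X+X^*)$ and $\{X,Y\}=XY+YX$.
\end{notation}

We split $a_x=c_x+b_x$ into low and high momenta, and define
\[
c_x=L^{-D/2}\sum_{|k|\le K}e^{ikx}a_k,\qquad
\mcH_P=\sum_{|k|\le K}\xi_ka_k^*a_k,\qquad
\mcN_Q=\sum_{|p|>K}a_p^*a_p=\int b_x^*b_x\ud x .
\]
Correspondingly $\mcF\simeq\mcF_P\otimes\mcF_Q$, where the Fock space $\mcF_P$
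of the low momenta is finite-dimensional.

\subsection{The effective interaction}

For slow particles and small $r$ one expects
$a_{x+r}a_x\approx r\cdot(\nabla c_x)c_x$, up to the correlation factor
$1-\varphi(r)$. This suggests the $p$-wave contact interaction
\[
\mcW=\int A_x^*\cdot A_x\ud x,\qquad
A_x=(A_x^1,\dots,A_x^D)=(\nabla c_x)c_x ,
\]
which acts on $\mcF_P$. The anticommutation relations give
$\|\sum_k\lambda_ka_k\|^2=\sum_k|\lambda_k|^2$. Therefore
\begin{equation}\label{eq.norms}
\|c_x\|+\|\nabla c_x\|+\|A_x\|\lesssim1,\qquad \|\mcW\|\lesssim L^D .
\end{equation}

\subsection{Implementation}

The theorem follows from two propositions. The first replaces $\mcV$ by $g\mcW$,
at the cost of most of the kinetic energy of the high momenta.

\begin{prop}\label{prop.operator}
As quadratic forms on $\mcF$,
\[
\mcH\ge\mcH_P+g\mcW+\sum_{|p|>K}|p|\,a_p^*a_p-\tO(g^{4/3})L^D .
\]
\end{prop}

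The second shows that $g\mcW$ may be treated to first order. Let
$\langle\cdot\rangle_t$ be the Gibbs state of $\mcH_P+t\mcW$ on $\mcF_P$ at
inverse temperature $\beta$, and put
\[
\rho_K=L^{-D}\sum_{|k|\le K}\gamma_k,\qquad
\tau_K=L^{-D}\sum_{|k|\le K}|k|^2\gamma_k .
\]

\begin{prop}\label{prop.pt}
Uniformly in $0\le t\le g$ we have
$L^{-D}\langle\mcW\rangle_t=\rho_K\tau_K+\tO(g^{1/3})$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Proposition~\ref{prop.operator} and the min-max principle,
\[
\frac1\beta\log\Tr e^{-\beta\mcH}
\le\frac1\beta\log\Tr_{\mcF_P}e^{-\beta(\mcH_P+g\mcW)}
+\frac1\beta\sum_{|p|>K}\log\bigl(1+e^{-\beta|p|}\bigr)+\tO(g^{4/3})L^D .
\]
Since $\beta\ge1$, the middle term is $\tO(e^{-K})L^D$, and
$e^{-K}=a^4\le g^{4/3}$. Differentiating in the coupling constant shows that the
first term on the right equals
\[
\frac1\beta\sum_{|k|\le K}\log\bigl(1+e^{-\beta\xi_k}\bigr)
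-\int_0^g\langle\mcW\rangle_t\ud t .
\]
We extend this sum to all $k$, insert Proposition~\ref{prop.pt}, divide by $L^D$
and let $L\to\infty$. As $\gamma_k\le e^{-|k|}$ for $|k|>K$, the limits of
$\rho_K$ and $\tau_K$ are $\rho_0+\tO(a^4)$ and $\tau_0+\tO(a^4)$. Hence
\[
\psi\le\psi_0-g\rho_0\tau_0+\tO(g^{4/3}).
\]
This gives \eqref{eq.main}, because $\rho_0$ and $\tau_0$ are of order one and
$K^m\le C_\eps g^{-\eps}$.
\end{proof}

\begin{remark}[Comparison to earlier methods]
The splitting $a_x=c_x+b_x$ and the reduction to an effective interaction
between low momenta are as in \cite{LS24d}. The idea of completing one square
with the interaction and another with the kinetic energy is taken from
Giacomelli, Hainzl, Nam and Seiringer \cite{GHNS25}, who use it for the ground
state of spin-$\frac12$ fermions and build on \cite{FS20,Bro23,CHN24}. Our
squares are adapted to the $p$-wave channel and need neither a particle-hole
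transformation nor a priori bounds. Estimating $S^*S$ by $\{S^*,S\}$ for a cubic
operator $S$ is also a known device, see \cite{Erd78}. Lemma~\ref{lem.wick}
below is a stability estimate for the identity behind Gaudin's proof of the
thermal Wick theorem \cite{Gau60}.
\end{remark}

\subsubsection*{Structure of the paper}
Section~\ref{sec.prelim} contains the identities for the scattering function
that we need. Propositions~\ref{prop.operator} and~\ref{prop.pt} are proved in
Sections~\ref{sec.squares} and~\ref{sec.pt}, which are independent of each
other.

\section{Preliminaries}\label{sec.prelim}

We identify radial functions with functions of the radius, and define
\begin{equation}\label{eq.w}
f=1-\varphi,\qquad w(x)=\int_0^\infty sV(s)f(s)\,\chi_{(|x|<s)}\ud s .
\end{equation}
The function $w$ is non-negative and supported in $\{|x|\le R\}$. Its Fourier
transform $\hat w(p)=\int w(x)e^{ipx}\ud x$ is real and radial.

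\begin{lemma}\label{lem.w}
We have $\int w=2g$ and
\begin{align}
\frac1{2D}\int|x|^2Vf^2\ud x+\frac1{4D}\|w\|_{L^2}^2&=g,\label{eq.energy}\\
\int x\,V(x)f(x)e^{ipx}\ud x&=ip\,\hat w(p).\label{eq.fourier}
\end{align}
Consequently,
\begin{equation}\label{eq.wbounds}
|\hat w(p)|\le2g,\qquad|\hat w(p)-2g|\le2gR|p|,\qquad\|w\|_{L^2}^2\le4Dg .
\end{equation}
\end{lemma}

\begin{proof}
In the radial variable, \eqref{eq.scat} reads $2(s\varphi'+D\varphi)'=-sVf$.
Since $s\varphi'+D\varphi=0$ for $s>R$, it follows that
$w=2(s\varphi'+D\varphi)=2s^{1-D}(s^D\varphi)'$. As $\varphi$ is bounded,
\[
\int_{|x|<s}w\ud x=2\sigma_Ds^D\varphi(s),
\]
which equals $2g$ for $s>R$. Integrating \eqref{eq.w} against $1$ and against
$w$ now gives
\[
2g=\frac1D\int|x|^2Vf\ud x,\qquad
\|w\|_{L^2}^2=2\int|x|^2Vf\varphi\ud x .
\]
Since $f+\varphi=1$, this proves \eqref{eq.energy}. For \eqref{eq.fourier},
integrate \eqref{eq.w} against $ip\,e^{ipx}=\nabla e^{ipx}$ and apply the
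divergence theorem on each ball $\{|x|<s\}$.
\end{proof}

\section{Completing the squares --- Proof of
Proposition~\ref{prop.operator}}\label{sec.squares}

Let $L>2R$. It suffices to test all inequalities on finite linear combinations
of Slater determinants of plane waves, on which $a_x$ is a finite sum. These
vectors are a form core for $\mcH$. Indeed, bounded functions are dense in the
form domain by truncation, and their Fej\'er means converge in the form norm
because $V\in L^1$.

\subsection{The two squares}

Define the bounded operators
\[
S_p=L^{-D/2}\int e^{-ipx}a_x^*\,(ip\cdot A_x)\ud x,
\quad\text{so that}\quad
S_p^*a_p=L^{-D/2}\int e^{ipx}\,(ip\cdot A_x^*)\,a_pa_x\ud x .
\]
The first square is
\[
\frac12\iint V(r)\,\bigl|a_{x+r}a_x-f(r)\,r\cdot A_x\bigr|^2\ud r\ud x\ge0 .
\]
We expand it, using \eqref{eq.fourier} in the cross term and the radial symmetry
of $Vf^2$ in the last term. The result is
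\begin{equation}\label{eq.square1}
\mcV\ge\sum_p\hat w(p)\tRe S_p^*a_p
-\frac1{2D}\Bigl(\int|r|^2Vf^2\ud r\Bigr)\mcW .
\end{equation}
For $|p|>K$ put $e_p=|p|^2-2|p|>0$. The second square is
$e_p\bigl|a_p+\frac{\hat w(p)}{2e_p}S_p\bigr|^2\ge0$, that is,
\begin{equation}\label{eq.square2}
e_pa_p^*a_p+\hat w(p)\tRe S_p^*a_p\ge-\frac{\hat w(p)^2}{4e_p}S_p^*S_p .
\end{equation}
It remains to estimate the terms with $|p|\le K$ in \eqref{eq.square1}, and the
right side of \eqref{eq.square2}.

\subsection{Low momenta}

\begin{lemma}\label{lem.low}
We have
\[
\sum_{|p|\le K}\hat w(p)\tRe S_p^*a_p\ge2g\mcW-\mcN_Q-\tO(g^{4/3})L^D .
\]
\end{lemma}

\begin{proof}
Let $u_x=L^{-D/2}\sum_{|p|\le K}ip\,\hat w(p)e^{ipx}a_p$. The left side is the
real part of
\[
\int A_x^*\cdot u_x\,a_x\ud x
=2g\mcW+\int A_x^*\cdot(u_x-2g\nabla c_x)\,c_x\ud x
+\int A_x^*\cdot u_x\,b_x\ud x .
\]
By \eqref{eq.wbounds}, $\|u_x\|\lesssim g$ and
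$\|u_x-2g\nabla c_x\|\lesssim ga\le g^{4/3}$. So the middle term has norm
$\tO(g^{4/3})L^D$. By Cauchy--Schwarz, the real part of the last term is at
least
\[
-\int\Bigl(b_x^*b_x+\tfrac14\|A_x^*\cdot u_x\|^2\Bigr)\ud x
=-\mcN_Q-\tO(g^2)L^D .\qedhere
\]
\end{proof}

\subsection{High momenta}

\begin{lemma}\label{lem.high}
We have
\[
\sum_{|p|>K}\frac{\hat w(p)^2}{4e_p}S_p^*S_p
\le\frac1{4D}\|w\|_{L^2}^2\,\mcW+\mcN_Q+\tO(g^{4/3})L^D .
\]
\end{lemma}

\begin{proof}
We use $S_p^*S_p\le\{S_p^*,S_p\}$. Since $A_y^j$ commutes with all annihilation
operators,
\[
\bigl\{(A_x^i)^*a_x,\,a_y^*A_y^j\bigr\}
=\delta(x-y)(A_x^i)^*A_x^j+a_y^*\bigl[A_y^j,(A_x^i)^*\bigr]a_x .
\]
The sum in the lemma is therefore at most
\begin{equation}\label{eq.anti}
\sum_{i,j}M_{ij}(0)\int(A_x^i)^*A_x^j\ud x
+\sum_{i,j}\iint M_{ij}(x-y)\,a_y^*\bigl[A_y^j,(A_x^i)^*\bigr]a_x\ud x\ud y,
\end{equation}
where
\[
M_{ij}(x)=L^{-D}\sum_{|p|>K}\frac{p_ip_j}{4e_p}\,\hat w(p)^2e^{ipx}.
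\]
This series converges absolutely, because $|p|^2/e_p\le1+4/|p|\le2$ and
$L^{-D}\sum_p\hat w(p)^2=\|w\|_{L^2}^2$ by Parseval's identity.

By the symmetries of the momentum lattice, $M_{ij}(0)=M_0\delta_{ij}$ with
\[
4DM_0=L^{-D}\sum_{|p|>K}\frac{|p|^2}{e_p}\hat w(p)^2
\le\|w\|_{L^2}^2+4L^{-D}\sum_{|p|>K}\frac{\hat w(p)^2}{|p|}.
\]
Splitting the last sum at $|p|=1/a$ and using \eqref{eq.wbounds}, we get
\[
L^{-D}\sum_{|p|>K}\frac{\hat w(p)^2}{|p|}
\le4g^2L^{-D}\sum_{K<|p|\le1/a}\frac1{|p|}+a\|w\|_{L^2}^2
\lesssim g^2a^{1-D}+ga\lesssim g^{4/3}.
\]
(For $D=1$ the sum produces a logarithm, which is bounded by $K$.) As
$\mcW\ge0$ and $\|\mcW\|\lesssim L^D$, the first term in \eqref{eq.anti} is at
most $\frac1{4D}\|w\|_{L^2}^2\mcW+\tO(g^{4/3})L^D$.

For the second term let $P(x)=L^{-D}\sum_{|k|\le K}e^{ikx}$, so that
$\{c_y,c_x^*\}=P(x-y)$. The commutator in \eqref{eq.anti} is a sum of four
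terms. Each is a derivative of $P(x-y)$ of order at most two, multiplied by two
operators that are bounded by \eqref{eq.norms}. Thus
\[
\bigl\|[A_y^j,(A_x^i)^*]\bigr\|\lesssim h(x-y),\qquad
h=\sum_{|\alpha|\le2}|\partial^\alpha P| .
\]
Parseval's identity and \eqref{eq.wbounds} give $\|h\|_{L^2}\lesssim1$ and
$\|M_{ij}\|_{L^2}^2\le L^{-D}\sum_p\hat w(p)^4\lesssim g^3$. Hence
$\|M_{ij}h\|_{L^1}\lesssim g^{3/2}$. By Young's inequality, the expectation of
the second term in a vector $\Psi$ is
\[
\lesssim\sum_{i,j}\iint|M_{ij}h|(x-y)\,\|a_y\Psi\|\,\|a_x\Psi\|\ud x\ud y
\lesssim g^{3/2}\int\|a_x\Psi\|^2\ud x .
\]
Finally, $\int a_x^*a_x\ud x\le\mcN_Q+\tO(1)L^D$, since each low momentum is
occupied at most once. For small $a$ the resulting coefficient $\tO(g^{3/2})$ of
$\mcN_Q$ is at most $1$, and the lemma follows.
\end{proof}

\subsection{Combining the parts}

\begin{proof}[Proof of Proposition~\ref{prop.operator}]
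Inequalities \eqref{eq.square1} and \eqref{eq.square2}, together with
Lemmas~\ref{lem.low} and~\ref{lem.high}, give
\[
\sum_{|p|>K}e_pa_p^*a_p+\mcV
\ge\Bigl(2g-\frac1{2D}\int|x|^2Vf^2\ud x-\frac1{4D}\|w\|_{L^2}^2\Bigr)\mcW
-2\mcN_Q-\tO(g^{4/3})L^D .
\]
By \eqref{eq.energy} the coefficient of $\mcW$ is exactly $g$. The rest of
$\mcH$ is $\mcH_P+\sum_{|p|>K}(2|p|-\mu)a_p^*a_p$. Since $\mu\le1$ and $K\ge4$,
we have $2|p|-\mu-2\ge|p|$ for $|p|>K$, which completes the proof.
\end{proof}

\section{Validity of perturbation theory --- Proof of
Proposition~\ref{prop.pt}}\label{sec.pt}

In this section all operators act on the finite-dimensional space $\mcF_P$, and
all momenta have length at most $K$. We equip the operators with the Hilbert
space norm
\[
\|Y\|_t^2=\bigl\langle\{Y^*,Y\}\bigr\rangle_t\le2\|Y\|^2 .
\]
Note that $\|a_k\|_t=1$.

\subsection{An approximate Wick rule}

The free Gibbs state satisfies
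$\langle a_k^*Y\rangle_0=\gamma_k\langle\{a_k^*,Y\}\rangle_0$ for every operator
$Y$. For $t>0$ the defect in this identity is controlled by $J_k=[a_k,\mcW]$.

\begin{lemma}\label{lem.wick}
For every operator $Y$ and every $t\ge0$,
\[
\bigl|\langle a_k^*Y\rangle_t-\gamma_k\langle\{a_k^*,Y\}\rangle_t\bigr|
\le\min\Bigl\{1,\ \frac{2t\,\|J_k\|_t}{\max\{T,|\xi_k|\}}\Bigr\}\,\|Y\|_t .
\]
\end{lemma}

\begin{proof}
We first note that, for all $E,\xi\in\R$,
\begin{equation}\label{eq.lip}
|F(E)-F(\xi)|\le\min\Bigl\{1,\ \frac{2|E-\xi|}{\max\{T,|\xi|\}}\Bigr\}.
\end{equation}
Indeed, $0\le F\le1$ and
$|F'(s)|\le\beta e^{-\beta|s|}\le1/\max\{T,|s|\}$. If
$2|E-\xi|\ge\max\{T,|\xi|\}$, the first fact suffices. Otherwise
$\max\{T,|s|\}\ge\frac12\max\{T,|\xi|\}$ for all $s$ between $E$ and $\xi$, and
we use the second.

Now take matrix elements in an orthonormal eigenbasis of $\mcH_P+t\mcW$, with
eigenvalues $E_n$ and Gibbs weights $\omega_n$. Then
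$\|Y\|_t^2=\sum_{m,n}(\omega_m+\omega_n)|Y_{mn}|^2$. Since
$\omega_n=(\omega_m+\omega_n)F(E_n-E_m)$, we have
\[
\langle a_k^*Y\rangle_t-\gamma_k\langle\{a_k^*,Y\}\rangle_t
=\sum_{m,n}(\omega_m+\omega_n)\bigl[F(E_n-E_m)-F(\xi_k)\bigr]\,
\overline{(a_k)_{mn}}\,Y_{mn}.
\]
The relation $[a_k,\mcH_P+t\mcW]=\xi_ka_k+tJ_k$ reads
\[
(E_n-E_m-\xi_k)\,(a_k)_{mn}=t\,(J_k)_{mn}.
\]
Both bounds in the lemma now follow from \eqref{eq.lip} and Cauchy--Schwarz.
\end{proof}

\subsection{Evaluating the effective interaction}

\begin{proof}[Proof of Proposition~\ref{prop.pt}]
Since $A_x^*=c_x^*\nabla c_x^*$, we can write
\[
\mcW=\sum_ka_k^*X_k,\qquad
X_k=L^{-D/2}\int e^{-ikx}\,\nabla c_x^*\cdot A_x\ud x .
\]
The anticommutation relations give
\begin{align*}
J_k&=X_k+ik\cdot L^{-D/2}\int e^{-ikx}c_x^*A_x\ud x,\\
\{a_k^*,X_k\}&=L^{-D}\int\nabla c_x^*\cdot(\nabla c_x-ik\,c_x)\ud x
=L^{-D}\sum_q\bigl(|q|^2-k\cdot q\bigr)a_q^*a_q .
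\end{align*}
As $\gamma_k$ is even in $k$, it follows that
$\sum_k\gamma_k\{a_k^*,X_k\}=\rho_K\sum_q|q|^2a_q^*a_q$. With
$Y_k=X_k+\rho_K|k|^2a_k$ we thus obtain the operator identity
\begin{equation}\label{eq.identity}
\mcW-L^D\rho_K\tau_K=\sum_k\bigl(a_k^*Y_k-\gamma_k\{a_k^*,Y_k\}\bigr).
\end{equation}

For any continuous operator-valued function $B_x$, Bessel's inequality gives
\[
\sum_k\Bigl\|L^{-D/2}\int e^{-ikx}B_x\ud x\Bigr\|_t^2
\le\int\|B_x\|_t^2\ud x\le2L^D\sup_x\|B_x\|^2 .
\]
Together with \eqref{eq.norms} and $|k|\le K$, this shows that
\begin{equation}\label{eq.bessel}
\sum_k\bigl(\|J_k\|_t^2+\|Y_k\|_t^2\bigr)\lesssim L^D .
\end{equation}

Let $\eta=g^{2/3}\le\frac14$. If $\max\{T,|\xi_k|\}<\eta$, then $\mu=1$ by
\eqref{eq.units}, and so $\bigl||k|^2-1\bigr|<\eta$. For large $L$ there are at
most $C\eta L^D$ such momenta. We take the expectation of \eqref{eq.identity},
and apply the first bound of Lemma~\ref{lem.wick} to these momenta and the
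second bound to all others. By Cauchy--Schwarz and \eqref{eq.bessel},
\[
\bigl|\langle\mcW\rangle_t-L^D\rho_K\tau_K\bigr|
\lesssim\Bigl(\eta^{1/2}+\frac t\eta\Bigr)L^D\le2g^{1/3}L^D
\qquad\text{for }0\le t\le g.\qedhere
\]
\end{proof}

\end{document}
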